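\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\vp{\varphi}
\newcommand\eps{\epsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\bH{{\mathbf H}}
\newcommand\bQ{{\mathbf Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Exact Law and Markov Structure of the Brownian Taut String in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The taut string of a Brownian motion $w$ in $\R^d$ is the path $\eta$ of least quadratic energy such that $w-\eta$ remains in a given convex set $K$. For $d=1$, E. Schertzer showed that the string has a renewal structure, and M. Lifshits and A. Podchishchailov computed its energy. Both arguments use the order of the real line.

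We determine the law of the string for every $d$ and every $K$. The string is a polygon, and its knots have an explicit density, made of boundary heat kernels and a determinant. Adding one $d\times d$ matrix to the error and the slope gives a Markov process. For compact $K$ we prove a Law of Large Numbers (L.L.N.) and a Central Limit Theorem (C.L.T.). For the unit ball, the energy per unit of time is $d^2/16+(3/4)^{2/3}Vd^{4/3}+o(d^{4/3})$, where $V$ is the variance of Chernoff's distribution.
\end{abstract}

\section{Introduction and Main Results}

Throughout, $w$ is a standard Brownian motion in $\R^d$, and $K\subset\R^d$ is a closed convex set containing the ball of some radius $r>0$ about the origin. For $T>0$, let $H$ be the Hilbert space of absolutely continuous paths $\vp:[0,T]\to\R^d$ with $\vp(0)=0$ and finite energy $\|\vp\|^2=\int_0^T|\vp'|^2$. A path $\vp$ is \emph{admissible} if $w-\vp$ takes its values in $K$. The \emph{taut string} $\eta_T$ is the unique solution of
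\begin{equation}\label{min}
\mathrm{Min}\Big\{\int_0^T|\vp'(u)|^2du\ :\ \vp\in H,\quad w(u)-\vp(u)\in K\ \text{ for } 0\le u\le T\Big\}.
\end{equation}
We write $\cE_T=\|\eta_T\|^2$ for its energy and $X=w-\eta_T$ for its error.

The case $d=1$, $K=[-h/2,h/2]$ was introduced by Lifshits and Setterqvist \cite{LS15}, who proved that $\cE_T/T$ converges to a constant. Schertzer \cite{S18}, working with a pinned right end, showed that the string splits into independent pieces at the $h$-extrema of Neveu and Pitman \cite{NP89}. He deduced a L.L.N. and a C.L.T. for the functionals $\int_0^Tc(\eta_T')$. Lifshits and Podchishchailov \cite{LP24} then found the limiting distribution of the slope, and with it the value $\pi^2/(6h^2)$ of the constant. When $K$ is a half-line, the string is essentially the concave majorant of $w$ \cite{LN23}, whose law is due to Groeneboom \cite{G83}.

These structural results rest on extrema, majorants, and the fact that one path minimizes all convex energies at once. None of these tools is available for a general $K$ in dimension $d\ge2$. To our knowledge, no description of the string was known there, apart from product sets, for which the coordinates decouple. Our main result gives the complete law of the string for every $d$ and every $K$. The set $K$ need not be smooth or bounded.

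The formula has two ingredients. The first is geometric. For $z\in\R^d$, let $x(z)$ be the point of $K$ nearest to $z$, and put
$$
m(z)=z-x(z),\qquad D(z)=\text{the Jacobian matrix of $x(\cdot)$ at $z$}.
$$
The matrix $D(z)$ exists for almost every $z$, is symmetric, and satisfies $0\le D(z)\le \Id$. A point $z\notin K$ encodes a boundary point $x(z)$ together with a non-zero outer normal $m(z)$ at that point.

The second ingredient is a family of measures $\bQ_s^{a,b}$ on paths of duration $s$ in $K$. For a unit vector $n$, let $B$ be a Brownian motion in $n^\perp$ and $\cR$ an independent three-dimensional Bessel process, both started at $0$. On paths indexed by $[0,s]$, set
$$
\bH^n_s(F)=E\big[F(B-\cR\, n)/\cR(s)\big].
$$
Under $\bH_s^n$, the path enters the half-space $\{n\cdot y<0\}$ at the origin and then has the transitions of Brownian motion killed on leaving it. Let $y,y'\in K$ and $z,z'\notin K$.
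\begin{itemize}
\item $\bQ_s^{y,y'}$ is the Brownian bridge measure from $y$ to $y'$, with the Gaussian kernel as total mass, restricted to paths in $K$.
\item $\bQ_s^{z,y}\,dy$ is the measure $\bH_s^n$ with $n=m(z)/|m(z)|$, translated by $x(z)$, restricted to paths in $K$, and disintegrated according to the endpoint $y$ by means of Bessel and Brownian bridges. Its time reversal is $\bQ_s^{y,z}$.
\item $\bQ_s^{z,z'}$ is defined by the concatenation rule
\begin{equation}\label{CK}
\bQ_s^{a,b}=\int_K\bQ_u^{a,y}\circ\bQ_{s-u}^{y,b}\,dy,\qquad 0<u<s.
\end{equation}
\end{itemize}
By the Markov property, (\ref{CK}) holds for every $u$ and every type of endpoint. Let $q_s(a,b)$ be the total mass of $\bQ_s^{a,b}$. If $K$ is smooth, $q_s$ is the Dirichlet heat kernel of $K$, differentiated along the inner normal at $x(z)$ for each argument $z\notin K$.

\begin{theorem}\label{main}
Let $T>0$.
\begin{enumerate}
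\item Almost surely, there are finitely many knots $0<t_1<\dots<t_{N_T}<T$ and non-zero outer normals $m_i$ to $K$ at $x_i=X(t_i)$ such that
$$
\eta_T(u)=\sum_{i=1}^{N_T}(u\wedge t_i)\,m_i .
$$
Moreover $E(N_T)<\infty$. We give the $i$-th knot the mark $z_i=x_i+m_i\in K^c$.
\item For each $N\ge0$, the law of $(t_1,z_1,\dots,t_N,z_N,X(T))$ on the event $\{N_T=N\}$ has Lebesgue density
\begin{equation}\label{law}
2^{-N}\,J(t,z)\,\exp\Big(-\frac12\sum_{i,j=1}^N(t_i\wedge t_j)\,m_i\cdot m_j-\sum_{i=1}^N x_i\cdot m_i\Big)\prod_{i=0}^Nq_{t_{i+1}-t_i}(z_i,z_{i+1}).
\end{equation}
Here $x_i=x(z_i)$, $m_i=m(z_i)$, $(t_0,z_0)=(0,0)$, $t_{N+1}=T$, the variable $z_{N+1}\in K$ stands for $X(T)$, and $J$ is the determinant of order $dN$
$$
J(t,z)=\det\Big[\delta_{ij}D(z_i)+(t_i\wedge t_j)\big(\Id-D(z_j)\big)\Big]_{1\le i,j\le N}.
$$
\item Given these variables, the restrictions of $X$ to the intervals $[t_i,t_{i+1}]$ are independent. Their laws are the normalized measures $\bQ_{t_{i+1}-t_i}^{z_i,z_{i+1}}$.
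\end{enumerate}
\end{theorem}

If $d=1$, then $D=0$ outside $K$ and $J=\prod_{i\le N}(t_i-t_{i-1})$. For a half-line, an inner segment of duration $\ell$ and slope $p$ receives the weight $(2\pi\ell)^{-1/2}e^{-p^2\ell/2}$, in agreement with \cite{G83}. For $d\ge2$, the determinant in general couples all the knots. This coupling passes through a single matrix. Define $A(0)=0$, let $A'=\Id$ between knots, and at a knot set
\begin{equation}\label{ric}
A(t_i)=D(z_i)\,L_i^{-1}A(t_i-),\qquad L_i=D(z_i)+A(t_i-)\big(\Id-D(z_i)\big).
\end{equation}
By Lemma \ref{det} in the Appendix, $A$ is symmetric and nonnegative, and $J=\prod_i\det L_i$. This leads to our substitute for the renewal theorem of \cite{S18}. Slopes are taken right-continuous.

\begin{corollary}\label{markov}
The process $(X(u),\eta_T'(u),A(u))_{0\le u<T}$ is Markov in its own filtration. The sequence $(t_i,z_i,\eta_T'(t_i),A(t_i))$, killed after the last knot, is a Markov chain.
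\end{corollary}

We turn to long times. Call $c:\R^d\to\R$ \emph{regular} if, for some $\alpha\ge0$ and $\theta\in(0,1]$,
$$
|c(p)-c(p')|\le C(1+|p|+|p'|)^\alpha|p-p'|^\theta .
$$

\begin{theorem}\label{limit}
Let $K$ be compact, and extend $w$ to a two-sided Brownian motion. There is an admissible path $\eta_\infty$ on $\R$, with $(w-\eta_\infty,\eta_\infty')$ stationary, such that the following holds for every regular $c$. Put $Y_k=\int_k^{k+1}c(\eta_\infty')$ and $\cC_c=E(Y_0)$.
\begin{enumerate}
\item $\frac1T\int_0^Tc(\eta_T'(u))\,du\to\cC_c$ almost surely and in $L^1$.
\item The series $\sigma_c^2=\sum_{k\in\mathbb Z}\mathrm{Cov}(Y_0,Y_k)$ converges, and
$$
\frac1{\sqrt T}\Big(\int_0^Tc(\eta_T'(u))\,du-T\cC_c\Big)\to\mathcal N(0,\sigma_c^2)\quad\text{in distribution.}
$$
For $c(p)=|p|^2$ we have $\sigma_c>0$, and we write $\cC(K)$ for $\cC_c$.
\item If $K$ is a polytope, then $E(N_T)/T\to2\,\cC(K)$.
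\end{enumerate}
\end{theorem}

Thus, for every polytope, the string spends on average an energy of $1/2$ per segment. The proof also shows that $\cC_c=E\int_L^{L+1}c(\eta_{2L+1}')+O(e^{-\gamma L})$ for some $\gamma>0$, and Theorem \ref{main} writes this expectation as a series of explicit integrals. We do not sum the series in closed form for fixed $d\ge2$. For the Euclidean ball, however, we find two terms of the constant as $d$ grows. Let $V$ be the variance of Chernoff's distribution, which is the law of the maximizer of $b(u)-u^2$ for a two-sided real Brownian motion $b$. Numerically, $V\approx0.26356$ \cite{GW01}.

\begin{theorem}\label{ball}
Let $\mathbb B^d$ be the unit ball of $\R^d$. As $d\to\infty$,
$$
\cC(\mathbb B^d)=\frac{d^2}{16}+\Big(\frac34\Big)^{2/3}V\,d^{4/3}+o(d^{4/3}).
$$
\end{theorem}

For comparison, consider the analogue of the Markovian pursuit of \cite{LS15}, whose error is Brownian motion conditioned to stay in the ball. Its energy per unit of time is the first Dirichlet eigenvalue of the Laplacian. This is $6$ times $\cC(\mathbb B^d)$ for $d=1$, and by Theorem \ref{ball} the ratio tends to $4$.

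Several of our tools come from elsewhere. Counting active constraints with Stein's identity is a standard device in statistics \cite{MW00,TT12}. Coordinates made of a nearest point and a normal are those of the Steiner formula; see \cite{MT14} for a Gaussian version. Nualart and Pardoux \cite{NuP91} observed, for smooth stochastic boundary value problems, that a Jacobian determinant decides the Markov property. The linear approximation used in Section \ref{s:ball} is that of Kabluchko and Lifshits \cite{KL17}.

\bigskip

{\bf Outline of the paper.} Section \ref{s:main} proves Theorem \ref{main} and its corollary. Section \ref{s:limit} derives Theorem \ref{limit} from two estimates, which are established in Section \ref{s:est}. Section \ref{s:ball} proves Theorem \ref{ball}. The Appendix contains two deterministic facts.

\section{Proof of Theorem \ref{main}}\label{s:main}

We first show that the knots are finite in number. We then use their marks as coordinates for finitely many Gaussian variables, and identify the resulting measure by decomposing $w$ at its maxima.

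\subsection{Finitely many knots}
For a compact interval $I$, let $M(I)$ be the least integer $M\ge1$ such that $|w(u)-w(s)|\le r/2$ whenever $u,s\in I$ and $|u-s|\le|I|/M$. By a union bound, $M(I)$ has an exponential tail. On an interval $I'\subset I$, the linear interpolation $\psi$ of $w$ with $M(I)$ equal steps satisfies
\begin{equation}\label{psi}
|\psi-w|\le r/2,\qquad|\psi'|\le rM(I)/(2|I'|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\eta^l=\sum_k(\cdot\wedge s_k)m^l_k$ solve (\ref{min}) with the constraint imposed only at the points $s_k=kT2^{-l}$. Let $N^l$ be the number of non-zero $m_k^l$. The paths that are linear between grid points form a Euclidean subspace of $H$, in which the interpolation $w^l$ of $w$ is a standard Gaussian vector. The point $w^l-\eta^l$ is the projection of $w^l$ on a convex set. Hence $w^l\mapsto\eta^l$ is Lipschitz, with a symmetric nonnegative Jacobian.

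By Proposition \ref{kkt}, each $m_k^l$ is an outer normal. So the projection does not move when $u(\cdot\wedge s_k)m_k^l$, with $u>-1$, is added to $w^l$. The Jacobian therefore has at least $N^l$ eigenvalues equal to $1$, and its trace is at least $N^l$. Gaussian integration by parts and (\ref{mass}) give
$$
E(N^l)\le E\langle w^l,\eta^l\rangle=E\sum_kw(s_k)\cdot m_k^l\le\frac1{2r}E\Big(\|\psi\|^2\max_{[0,T]}|w|\Big)<\infty,
$$
where $\psi$ is the interpolation (\ref{psi}) on $[0,T]$. By Fatou's lemma, $\liminf N^l$ is integrable. The measure $\mu$ of Proposition \ref{kkt} is the weak limit of $\sum_k m^l_k\delta_{s_k}$, so it consists of at most $\liminf N^l$ atoms.

It remains to exclude an atom $m$ at $T$. This would give $m\cdot(w(T-u)-w(T))\le Cu$ for all $u\le T$. But by scaling and Blumenthal's law, there are almost surely arbitrarily small $s$ such that the convex hull of $\{w(T-u)-w(T):u\le s\}$ contains the centered ball of radius $\sqrt s$.
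\end{proof}

\subsection{A change of variables}
The event $\{N_T=0\}$ is the event that $w$ stays in $K$, and the theorem is clear on it. Fix $N\ge1$ and intervals $I_i=[a_i,b_i]$ with $0=b_0<a_1<b_1<\dots<b_N<T$. Let $\Omega_I$ be the event that the string has one knot in the interior of each $I_i$ and no other knot. It suffices to prove (2) and (3) on such events.

Put $v_i=w(a_i)$. Let $\omega$ consist of the paths $\omega_i=w-v_i$ on $I_i$, the Brownian bridges of $w$ on the gaps $[b_{i-1},a_i]$, and the increments of $w$ after $b_N$. These components are independent, and $(\omega,v)$ determines $w$. Given $\omega$, the vector $v\in\R^{dN}$ has density
$$
g(w)=\prod_{i=1}^N\gamma_{a_i-b_{i-1}}\big(w(a_i)-w(b_{i-1})\big),
$$
where $\gamma_s$ is the Gaussian kernel.

For $z\in(K^c)^N$, write $x_i=x(z_i)$, $m_i=m(z_i)$, $p_i=\sum_{j\ge i}m_j$ and $\bar p_i=(p_i+p_{i+1})/2$, with $p_{N+1}=0$. Let $\tau_i(z)$ be the first maximizer on $I_i$ of
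\begin{equation}\label{obj}
u\mapsto m_i\cdot(\omega_i(u)-u\bar p_i).
\end{equation}
For $t\in\prod_i I_i$, define
$$
\Psi_t(z)_i=x_i+\sum_j(t_i\wedge t_j)m_j-\omega_i(t_i),\qquad\Psi(z)=\Psi_{\tau(z)}(z).
$$
Let $w^z$ be the path determined by $(\omega,\Psi(z))$, and let $\eta^z=\sum_j(\cdot\wedge\tau_j)m_j$. By construction, $w^z-\eta^z$ equals $x_i$ at time $\tau_i$. Let $\cS_\omega$ be the set of $z$ for which every $\tau_i$ is interior to $I_i$ and $w^z-\eta^z$ stays in $K$.

\begin{lemma}\label{bij}
The map $\Psi$ is a bijection from $\cS_\omega$ onto $\{v:(\omega,v)\in\Omega_I\}$. For $z\in\cS_\omega$, the string of $w^z$ has knots $\tau(z)$ and marks $z$.
\end{lemma}
\begin{proof}
The second claim follows from Proposition \ref{kkt}, and it implies injectivity. Conversely, let $(\omega,v)\in\Omega_I$ have knots $t$ and marks $z$. For $u\in I_i$ we have $m_i\cdot(X(u)-x_i)\le0$, that is,
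$$
m_i\cdot\big(\omega_i(u)-\omega_i(t_i)-(u-t_i)\bar p_i\big)\le-\tfrac12|m_i|^2|u-t_i| .
$$
Hence $t=\tau(z)$, $v=\Psi(z)$ and $z\in\cS_\omega$.
\end{proof}

The map $\Psi$ is discontinuous. The next two lemmas show that we may nevertheless change variables as if the times $\tau_i$ were constant. The first is related to the smoothness of the Brownian convex hull \cite{CHM89}.

\begin{lemma}\label{flat}
For almost every $\omega$, the map $\Psi$ is differentiable at almost every $z$, with Jacobian determinant $J(\tau(z),z)$.
\end{lemma}
\begin{proof}
Fix $z$. The function (\ref{obj}) is a multiple of a real Brownian motion with drift. Seen from its maximum, its law on either side is absolutely continuous with respect to that of a Bessel process; see (\ref{den}) below. By the Dvoretzky--Erd\H os test, it almost surely lies at least $c|u-\tau_i|^{0.55}$ below its maximum for all $u\in I_i$, with a random $c>0$.

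If $|z'-z|=\delta\le1$, replacing $z$ by $z'$ changes (\ref{obj}) by a function whose H\"older constant of order $0.45$ is at most $C\delta$. The new maximizer $\tau_i'$ thus satisfies $c|\tau_i'-\tau_i|^{0.55}\le C\delta|\tau_i'-\tau_i|^{0.45}$. It follows that
$$
|\tau_i'-\tau_i|=O(\delta^{10}),\qquad|\omega_i(\tau_i')-\omega_i(\tau_i)|=O(\delta^{4.5}).
$$
So $\Psi(z')=\Psi_{\tau(z)}(z')+o(\delta)$. The Jacobian determinant of $\Psi_t$ is $J(t,\cdot)$, and Fubini's theorem concludes the proof.
\end{proof}

\begin{lemma}\label{lusin}
For almost every $\omega$, the map $\Psi$ sends null subsets of $\cS_\omega$ to null sets.
\end{lemma}
\begin{proof}
Choose finite grids $I_i^l\subset I_i$ with mesh tending to $0$. For $t\in\prod_i I_i^l$, let $S_t^l$ be the set of $z\in(K^c)^N$ such that, for each $i$, the point $t_i$ maximizes (\ref{obj}) over $I_i^l$. For fixed $z$, ties have probability zero. So for almost every $\omega$ and each $l$, the sets $S^l_t$ overlap only in null sets. The maps $\Psi_t$ have a common Lipschitz constant. Hence, for every open $O\subset(K^c)^N$, the set
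$$
O^l=\bigcup_t\Psi_t(O\cap S_t^l)
$$
has volume at most $C|O|$, with $C$ independent of $l$ and $O$. We claim that $\Psi(\cS_\omega\cap O)\subset\liminf_l O^l$. By Fatou's lemma and outer regularity, this proves the lemma.

Let $z\in\cS_\omega\cap O$, $w=w^z$ and $\eta=\eta^z$. Let $h_K$ be the support function of $K$. For $t\in\prod_iI_i$ and $y\in\R^{dN}$, put $\vp=\sum_j(\cdot\wedge t_j)y_j$ and
$$
\Lambda(t,y)=\sum_i\big(y_i\cdot w(t_i)-h_K(y_i)\big)-\tfrac12\|\vp\|^2 .
$$
Since $\eta$ is admissible,
\begin{equation}\label{dual}
\Lambda(t,y)\le\langle\vp,\eta\rangle-\tfrac12\|\vp\|^2=\tfrac12\|\eta\|^2-\tfrac12\|\vp-\eta\|^2 ,
\end{equation}
while $\Lambda(\tau(z),m)=\frac12\|\eta\|^2$. Let $(t^l,m^l)$ maximize $\Lambda$ over $\prod_iI_i^l\times\R^{dN}$. As $\Lambda(\cdot,m)$ is continuous, the maximum tends to $\frac12\|\eta\|^2$. By (\ref{dual}), the corresponding paths $\vp^l$ converge to $\eta$ in $H$. Comparing slopes on the gaps gives $m^l\to m$. Since no $m_i$ vanishes, $t^l\to\tau(z)$ as well.

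Optimality in $y$ says that $x_i^l=(w-\vp^l)(t_i^l)$ belongs to $\partial h_K(m_i^l)$. This means that $x_i^l\in K$ and that $m_i^l$ is an outer normal there. So $z^l=x^l+m^l$ satisfies $\Psi_{t^l}(z^l)=\Psi(z)$, and $z^l\to z$. Finally,
$$
\tfrac12\sum_{i,j}(t_i\wedge t_j)\,m^l_i\cdot m^l_j=\sum_it_i\,m_i^l\cdot\bar p_i^{\,l},
$$
where $\bar p_i^{\,l}$ is formed from $m^l$. Thus optimality in $t$ says that $z^l\in S^l_{t^l}$. Hence $\Psi(z)\in O^l$ for all large $l$.
\end{proof}

The set where a map is differentiable is a countable union of sets on which it is Lipschitz, so the area formula applies there \cite[3.1.8, 3.2.5]{F69}. The three lemmas give, for every measurable $F\ge0$,
\begin{equation}\label{area}
E\big[F(w);\Omega_I\big]=\int_{(K^c)^N}E\big[F(w^z)\,J(\tau(z),z)\,g(w^z)\,;\,z\in\cS_\omega\big]\,dz .
\end{equation}

\subsection{Identification of the law}
Let $\omega$ now be a Brownian motion in $\R^d$ on $[a,b]$, and let $\tau$ maximize $n\cdot\omega$ for a unit vector $n$. Denisov \cite{D84} showed that $\tau$ has the arcsine law and that, given $\tau$, the two parts of $n\cdot(\omega(\tau)-\omega)$ seen from $\tau$ are independent Brownian meanders. By Imhof \cite{I84}, a meander of length $s$ has density $\sqrt{\pi s/2}/\cR(s)$ with respect to the Bessel process. Together, these say that
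\begin{equation}\label{den}
\big(\tau,\ \omega(\tau-\cdot)-\omega(\tau),\ \omega(\tau+\cdot)-\omega(\tau)\big)\quad\text{has law}\quad\tfrac12\,dt\ \bH^n_{t-a}\otimes\bH^n_{b-t}.
\end{equation}

\begin{lemma}\label{corner}
Let $p^--p^+$ be a positive multiple of $n$, let $\bar p=(p^-+p^+)/2$, and let $\tau$ maximize $n\cdot(\omega(u)-u\bar p)$. Put $\xi^\pm(u)=\omega(\tau\pm u)-\omega(\tau)\mp up^\pm$. On the event that $n\cdot\xi^-\le0$ and $n\cdot\xi^+\le0$ throughout, the triple $(\tau,\xi^-,\xi^+)$ has law
$$
\tfrac12\,dt\ \ e^{p^-\cdot\xi^-(t-a)-\frac12|p^-|^2(t-a)}\,\bH^n_{t-a}(d\xi^-)\ \ e^{-p^+\cdot\xi^+(b-t)-\frac12|p^+|^2(b-t)}\,\bH^n_{b-t}(d\xi^+).
$$
\end{lemma}
\begin{proof}
The Cameron--Martin formula for the drift $\bar p$ reduces the claim to the case $p^\pm=\mp\kappa n$ with $\kappa>0$. By (\ref{den}), it is then enough to show the following. Under $\bH_s^n$, on the event that $\cR(u)\ge\kappa u$ for all $u\le s$, the path $\tilde\cR(u)=\cR(u)-\kappa u$ has the law of $\cR$ weighted by $e^{-\kappa\cR(s)-\kappa^2s/2}$.

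Under $\bH_u^n$, the variable $\cR(u)$ has density $f_u(y)=2y(2\pi u^3)^{-1/2}e^{-y^2/2u}$. Given $\cR(u)=y+\kappa u$, the path has stayed above the line of slope $\kappa$ with probability $y/(y+\kappa u)$. Indeed, by time inversion, this is the probability that a Bessel process started at $\kappa+y/u$ never reaches $\kappa$. Now
$$
f_u(y+\kappa u)\,\frac y{y+\kappa u}=f_u(y)\,e^{-\kappa y-\kappa^2u/2}.
$$
So the entrance laws agree. The transitions agree by the Cameron--Martin formula for killed Brownian motion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Fix $z$ in (\ref{area}) and put $X=w^z-\eta^z$. We compute the law of $(\tau,X)$ under the measure $g(w^z)1_{\{z\in\cS_\omega\}}P(d\omega)$.

Apply Lemma \ref{corner} to each $\omega_i$, with $p^-=p_i$ and $p^+=p_{i+1}$. Then $X(\tau_i\pm u)=x_i+\xi_i^\pm(u)$, and the event of the lemma holds whenever $X$ stays in $K$. Given these pieces, the factor $g$ turns the law of $w^z$ on each gap into the bridge measure with the Gaussian kernel as mass. On a gap of length $s$, the path $\eta^z$ has a constant slope $p$. So $X$ has there the bridge measure between its own endpoints, multiplied by
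\begin{equation}\label{cm}
\exp\big(-p\cdot(\text{increment of }X)-\tfrac12|p|^2s\big).
\end{equation}
The weights in Lemma \ref{corner} are also of the form (\ref{cm}). After $b_N$ the slope is $0$ and $X$ is a free Brownian motion.

With $x_0=0$, the product of all the factors (\ref{cm}) is
$$
\exp\Big(-\sum_ip_i\cdot(x_i-x_{i-1})-\tfrac12\|\eta^z\|^2\Big)=\exp\Big(-\sum_ix_i\cdot m_i-\tfrac12\|\eta^z\|^2\Big).
$$
Each knot also contributes $\frac12dt_i$. The condition $z\in\cS_\omega$ restricts every piece of $X$ to $K$. By (\ref{CK}), the pieces between $t_i$ and $t_{i+1}$ concatenate to $\bQ^{z_i,z_{i+1}}_{t_{i+1}-t_i}$. Substituting in (\ref{area}) proves both statements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{markov}]
Fix $s\in(0,T)$. Let $\mathsf P$ consist of the path $X$ and the marked knots before $s$, and let $\mathsf F$ consist of those after $s$. Consider the measure $\sum_N2^{-N}dt\,dz\bigotimes_i\bQ^{z_i,z_{i+1}}_{t_{i+1}-t_i}$. By (\ref{CK}), for each value of $X(s)$ it is a product measure in $(\mathsf P,\mathsf F)$. The law of the string has density
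$$
\exp\Big(-\frac12\int_0^T|\eta_T'|^2\Big)\prod_ie^{-x_i\cdot m_i}\det L_i
$$
with respect to it. The matrix $A(s)$ is a function of $\mathsf P$, and $\eta_T'(s)=\sum_{t_i>s}m_i$ is a function of $\mathsf F$. The process $(X,\eta_T',A)$ before $s$ is a function of $(\mathsf P,\eta_T'(s))$, and after $s$ it is a function of $(\mathsf F,A(s))$. The density is the product of a function of the first pair and a function of the second. Hence $\mathsf P$ and $\mathsf F$ are independent given $(X(s),\eta_T'(s),A(s))$, which is the Markov property. Cutting at the $i$-th knot instead of at time $s$ proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{limit}}\label{s:limit}

In this section and the next, $K$ is compact, with diameter $\Delta$. For $b-a\ge1$, the \emph{string on $[a,b]$} is the admissible path of least energy on $[a,b]$ that starts at $w(a)$. Put $M_k=M([k-2,k+3])$. We use two estimates, whose proofs are given in Section \ref{s:est}. Both hold for all strings simultaneously.

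\begin{prop}\label{apriori}
Let $\eta$ be the string on $[a,b]$ and let $k\in\mathbb Z$. On $[k,k+1]\cap[a,b]$, the supremum of $|\eta'|$ and the total variation of $\eta'$ are at most $CM_k^2$, where $C$ depends only on $K$.
\end{prop}

\begin{prop}\label{memory}
For $k\in\mathbb Z$ and integers $L\ge3$, there are random variables $\Theta_{k,L}$ such that $\|\Theta_{k,L}\|_{L^q}\le C_qe^{-\gamma_qL}$ for every $q<\infty$, with $\gamma_q>0$, and such that any two strings whose intervals contain $[k-L,k+1+L]$ satisfy
$$
\max_{[k,k+1]}|\eta_1-\eta_2|^2+\int_k^{k+1}|\eta_1'-\eta_2'|^2\le\Theta_{k,L}.
$$
\end{prop}

{\bf Step 1. The L.L.N. and the C.L.T.} By Proposition \ref{memory}, the string on $[a,b]$ converges almost surely, locally in energy norm, as $a\to-\infty$ and $b\to\infty$. Call the limit $\eta_\infty$. The construction commutes with time shifts, so $(w-\eta_\infty,\eta_\infty')$ is stationary. Both propositions extend to $\eta_\infty$.

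For two strings as in Proposition \ref{memory} and a regular $c$,
\begin{equation}\label{cdiff}
\int_k^{k+1}|c(\eta_1')-c(\eta_2')|\le CM_k^{2\alpha}\,\Theta_{k,L}^{\theta/2},
\end{equation}
which is exponentially small in every $L^q$. Sum this over $k$, using Proposition \ref{apriori} for the few intervals near $0$ and $T$. We find that
$$
\sup_{n\le T\le n+1}\Big|\int_0^Tc(\eta_T')-\sum_{k=0}^{n-1}Y_k\Big|
$$
is bounded in every $L^q$, uniformly in the integer $n\ge1$. By the Borel--Cantelli lemma it is almost surely $o(n)$. The $Y_k$ are shifts of one function of the i.i.d.\ sequence formed by the increments of $w$ on the unit intervals. The ergodic theorem gives (1).

By (\ref{cdiff}), $Y_0$ is within $Ce^{-\gamma L}$ in $L^2$ of a function of the increments on $[-L,L+1]$. For functions of an i.i.d.\ sequence, summability of these errors implies the convergence of the covariance series and the C.L.T. \cite[Theorem 21.1]{B68}.

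\medskip

{\bf Step 2. Positivity of the variance.} Let $c(p)=|p|^2$, so that $\Var(\cE_T)/T\to\sigma_c^2$. Fix a unit vector $n$. For $0\le k\le T-1$, define $e_k\in H$ by $e_k'=n1_{[k,k+1]}$, and let $G_k=n\cdot(w(k+1)-w(k))$. Freeze $w-G_ke_k$, which is independent of $G_k$. As a function of $G_k$, the energy is the squared distance to a convex subset of $H$, taken along a line. It is convex, with derivative $2\langle\eta_T,e_k\rangle$.

This derivative differs from $2G_k$ by at most $2\Delta$, so it increases by at least $4\Delta$ on $[-2\Delta,2\Delta]$. Two Gaussian integrations by parts give
$$
E\big[\cE_T(G_k^2-1)\big]\ge4\Delta(2\pi)^{-1/2}e^{-2\Delta^2}.
$$
The variables $(G_k^2-1)/\sqrt2$ are centered and orthonormal. Bessel's inequality gives $\sigma_c>0$.

\medskip

{\bf Step 3. Polytopes.} If $x(z)$ lies on two facets, one of them has a normal that is not parallel to $m(z)$. By scaling and Blumenthal's law, the path under $\bH^n_s$ crosses the hyperplane of that facet at once. Such marks have $q_s(z,\cdot)=0$ and do not occur.

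The other marks are $z_i=x_i+\lambda_in_i$, with $\lambda_i>0$ and $x_i$ inside a facet of unit normal $n_i$. Then $dz_i=dx_i\,d\lambda_i$, and neither $D$ nor $q$ depends on $\lambda_i$. By (\ref{law}), given all other variables, $\lambda\in(0,\infty)^N$ has density proportional to $e^{-S}$, where $S=\frac12\cE_T+\sum_i x_i\cdot m_i$. Integration by parts shows that $\lambda\cdot\nabla S$ has conditional mean $N$. Therefore
\begin{equation}\label{equi}
E(N_T)=E(\cE_T)+E\sum_ix_i\cdot m_i .
\end{equation}

If $\vp\in H$ is admissible for $sK$, then $\langle\eta_T,\vp-\eta_T\rangle\ge(1-s)\sum_i x_i\cdot m_i$. Hence
$$
\|\vp\|^2\ge\cE_T+2(1-s)\sum_ix_i\cdot m_i .
$$
Take for $\vp$ the string of $sK$, and note that $\cC(sK)=s^{-2}\cC(K)$ by scaling. Take expectations, divide by $T$, let $T\to\infty$, and then let $s\to1$ from each side. This gives $T^{-1}E\sum_i x_i\cdot m_i\to\cC(K)$, and (3) follows from (\ref{equi}). \qed

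\section{Moment Estimates and Loss of Memory}\label{s:est}

For a string $\eta$, let $\mu$ be the measure given by Proposition \ref{kkt}, so that $\eta''=-\mu$ on $(a,b)$.

\begin{proof}[Proof of Proposition \ref{apriori}]
We may assume that $[k,k+1]$ meets $[a,b]$. Then $I=[k-1,k+2]\cap[a,b]$ has length at least $1$. Let $\psi$ be the interpolation (\ref{psi}) on $[k-2,k+3]\cap[a,b]$. Let $\chi\ge0$ be $1$-Lipschitz, equal to $1$ on $[k-1,k+2]$ and to $0$ outside $[k-2,k+3]$.

A unit outer normal $n$ at $x$ satisfies $n\cdot x\ge r$. Hence $(\psi-\eta)\cdot\mu\ge\frac r2|\mu|$ as measures. The path $\chi^2(\psi-\eta)$ vanishes at $a$, so
\begin{align*}
\frac r2|\mu|(I)&\le\int\eta'\cdot\big(\chi^2(\psi-\eta)\big)'=\int\Big(\chi\eta'\cdot\big(\chi\psi'+2\chi'(\psi-\eta)\big)-|\chi\eta'|^2\Big)\\
&\le\frac14\int\big|\chi\psi'+2\chi'(\psi-\eta)\big|^2\le CM_k^2 .
\end{align*}
This bounds the variation of $\eta'$ on $I$. The average of $\eta'$ on $I$ has norm at most $\Delta+rM_k/2$, and the bound on $|\eta'|$ follows.
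\end{proof}

\begin{proof}[Proof of Proposition \ref{memory}]
Let $\delta=\eta_1-\eta_2=X_2-X_1$ and $f=|\delta|^2\le\Delta^2$. In the sense of distributions,
\begin{equation}\label{convex}
\tfrac12f''=|\delta'|^2\,du+(X_1-X_2)\cdot\mu_1+(X_2-X_1)\cdot\mu_2 .
\end{equation}
Each of the three terms is a nonnegative measure. In particular $f$ is convex.

Call an integer $j$ \emph{good} if $M_j\le M_*$ and if, for every unit vector $n$, the function $n\cdot w$ is at uniform distance more than $2\Delta$ from the affine functions on $[j,j+1]$. By the support theorem, we can fix $M_*$ so that this event has positive probability. It depends only on the increments of $w$ on $[j-2,j+3]$.

Let $j$ be good and $I=(j,j+1)$. Each $n\cdot\eta_1$ is at distance more than $\Delta$ from the affine functions on $I$, so $|n\cdot\mu_1|(I)\ge\Delta$. Also $|\mu_1|(I)\le CM_*^2$. Let $v$ be a value of $\delta$ of maximal norm on $[j,j+1]$, and let $s^2=\int_I|\delta'|^2$. Then $|\delta-v|\le s$ on $I$, and (\ref{convex}) gives
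$$
\tfrac12f''(I)\ge s^2+|\delta\cdot\mu_1|(I)\ge s^2+\big(\Delta|v|-CM_*^2s\big)^+ .
$$
Either $s\ge\Delta|v|/(2CM_*^2)$, or the last term is at least $\Delta|v|/2\ge|v|^2/2$. So, for a constant $\kappa>0$,
\begin{equation}\label{gain}
f''(I)\ge\kappa\max_{[j,j+1]}f .
\end{equation}

Let $G$ be the smaller of the numbers of good integers in $[k+2,k+L-1]$ and in $[k-L+1,k-2]$. Let $u\in[k-1,k+2]$. If $f'(u+)\ge0$, then $f$ is nondecreasing after $u$. For each good $j$ in the first range, (\ref{gain}) then gives $f(j+2)\ge(1+\kappa)f(j+1)$. If $f'(u+)<0$, the same argument applies to the left. In both cases
$$
f(u)\le\Delta^2(1+\kappa)^{-G}.
$$
By convexity, $2\int_k^{k+1}|\delta'|^2\le f''((k,k+1))\le f(k-1)+f(k+2)$. We may thus take $\Theta_{k,L}=2\Delta^2(1+\kappa)^{-G}$. The multiples of $5$ are good independently of each other, which gives the moment bound.
\end{proof}

\section{Proof of Theorem \ref{ball}}\label{s:ball}

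Let $K$ be the ball of radius $R=\sqrt d/2$, and put $\eps=R^{-2/3}$. Since $\cC(\mathbb B^d)=R^2\cC(K)$, the theorem is equivalent to
\begin{equation}\label{goal}
\Gamma:=\cC(K)-R^2=\big(12^{2/3}V+o(1)\big)\,\eps^{-1}.
\end{equation}
A linear filter has energy $R^2$ and an error of norm $R+O(1)$. We will show that pushing this error inside the ball is a one-dimensional obstacle problem on the time scale $\eps$.

Below, ``stationary'' means jointly stationary with the increments of $w$, and expectations are taken at time $0$. For a stationary process $F$ and a stationary signed measure $\sigma$, put $[F,\sigma]=E\int_{(0,1]}F\,d\sigma$. Integration by parts in this bracket has no boundary terms. Put also $(Y,Z)_*=E(Y'\cdot Z'+Y\cdot Z)$, with norm $\|\cdot\|_*$. We write $F=O(a)$ if $\sup_{[0,\eps]}|F|$ has $L^q$ norm at most $C_qa$ for every $q<\infty$, with $C_q$ independent of $d$. The symbol $\osc F$ denotes the oscillation on $[0,\eps]$.

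\medskip

{\bf Step 0. The linear filter.} Let $k_0(u)=\frac12e^{-|u|}$, $\eta^0=k_0*w$ and $U=w-\eta^0$. Then $(\eta^0)''=-U$ and $E|(\eta^0)'|^2=E|U|^2=R^2$. The coordinates of $U$ are independent stationary Gaussian processes with covariance $\rho/4$, where $\rho(u)=(1-|u|)e^{-|u|}$. Put
$$
\nu=\frac UR,\qquad\beta=\frac{|U|^2-R^2}{2R},\qquad g(Y)=\frac{R^2-|U-Y|^2}{2R}=\nu\cdot Y-\beta-\frac{|Y|^2}{2R}.
$$
The path $\vp=\eta^0+Y$ is admissible exactly when $g(Y)\ge0$. For stationary $Y$ we have $E((\eta^0)'\cdot Y')=E(U\cdot Y)$, and so
\begin{equation}\label{split}
E|\vp'|^2-R^2=\|Y\|_*^2+2R\,Eg(Y).
\end{equation}
The number $\Gamma$ is the minimum of (\ref{split}) over stationary $Y$ with $g(Y)\ge0$, and it is attained at $Y_*=\eta_\infty-\eta^0$. Indeed, an admissible path can be made to start at $0$ at finite cost, by a convex interpolation on $[0,1]$ with the string on that interval.

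Write
$$
\nu(s)\cdot\nu(u)=\rho(s-u)+R^{-1}\zeta(s,u).
$$
Then $\zeta$ is $R^{-1}$ times a sum of $d$ independent centered terms, and $\beta(u)=\frac12\zeta(u,u)$. We apply Rosenthal's inequality. In each $L^q$, uniformly in $d$, the values of $\zeta$ are bounded, its increments in one variable are at most $C|s-s'|^{1/2}$, and its rectangular increments are at most $C|s-s'|^{1/2}|u-u'|^{1/2}$. By Kolmogorov's criterion, the suprema of these three quantities over a square of side $\eps$ are respectively
\begin{equation}\label{zeta}
O(1),\qquad O(\eps^{1/2}),\qquad O(\eps).
\end{equation}

\medskip

{\bf Step 1. The obstacle problem.} Let $f$ be the least function above $\beta$ such that $f''\le3R$. In other words, $f-\frac32Ru^2$ is the concave majorant of $\beta-\frac32Ru^2$. The process $f$ is stationary. Put $\sigma=-f''/3$. The measure $\lambda=R\,du+\sigma$ is nonnegative and is carried by $\{f=\beta\}$. We claim that
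\begin{gather}
f-\beta=O(\eps^{1/2}),\qquad f'=O(\eps^{-1/2}),\qquad|\sigma|([0,\eps])=O(\eps^{-1/2}),\label{fb}\\
\Gamma_0:=\tfrac13E(f')^2+2R\,E(f-\beta)=\big(12^{2/3}V+o(1)\big)\eps^{-1}.\label{G0}
\end{gather}

The covariance of $\beta$ is $\rho^2/8$, and $\rho(u)^2=1-4|u|+O(u^2)$. By Lyapunov's theorem and the moment bounds above, $b_d(u)=\eps^{-1/2}(\beta(\eps u)-\beta(0))$ converges in law to a two-sided Brownian motion $b$. Moreover $S=\sup_u|b_d(u)|/(1+|u|)$ is bounded in every $L^q$. The same rescaling turns $f$ into the least majorant of $b_d$ with second derivative at most $3$. This majorant is bounded by $C(1+S^2)$ on $[-2,2]$. By concavity, so are its slope and the variation of its slope on $[-1,1]$. This proves (\ref{fb}).

Let $F_a$ be the least majorant of $b$ with $F_a''\le3a$. By stationarity it is almost surely differentiable at $0$. The bound on $S$ makes the majorants converge, together with their slopes at $0$, and gives uniform integrability. Hence
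$$
\eps\,\Gamma_0\to v:=\tfrac13E(F_1')^2+2E(F_1-b).
$$
To compute $v$, let $\Phi_a(F)=\frac13E(F')^2+2aE(F-b)$. By scaling, $\Phi_a(F_a)=a^{2/3}v$. The measure $3a\,du-F_a''$ is carried by $\{F_a=b\}$, where $F_1\ge F_a$. So
$$
\Phi_a(F_1)-\Phi_a(F_a)\ge\tfrac23\big[F_1-F_a,\ 3a\,du-F_a''\big]\ge0 .
$$
There is equality at $a=1$. Differentiating there gives $2E(F_1-b)=\frac23v$, and hence $v=E(F_1')^2$. (See \cite{J13} for related identities.) Finally, $F_1'(0)>y$ exactly when the maximizer of $b(u)-\frac32u^2-yu$ is positive. That maximizer has the law of $(2/3)^{2/3}\mathcal Z-y/3$, where $\mathcal Z$ has Chernoff's distribution. So $F_1'(0)$ has the law of $12^{1/3}\mathcal Z$, and (\ref{G0}) follows.

\medskip

{\bf Step 2. Lifting to $\R^d$.} Let $Y=k_0*(\nu\sigma)$. Then $-Y''+Y=\nu\sigma$, and so
\begin{equation}\label{riesz}
(Y,Z)_*=[\nu\cdot Z,\sigma]
\end{equation}
for the stationary processes $Z$ used below. We claim that $e=\nu\cdot Y-f$ satisfies
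\begin{equation}\label{e}
e=O(1),\qquad\osc e=O(\eps).
\end{equation}
With $k=k_0\rho$, we have
$$
\nu(s)\cdot Y(s)=(k*\sigma)(s)+R^{-1}\int k_0(s-u)\zeta(s,u)\,\sigma(du).
$$
A computation gives $k''=-3\delta_0+k_2$, where $k_2(u)=(4-2|u|)e^{-2|u|}$. This explains the constant $3$ in Step 1. Thus $k*\sigma=f-\frac13k_2*f$. Since $f=O(1)$, both $k_2*f$ and its derivative are $O(1)$.

For the second term, write $\sigma=\sum_j\sigma_j$ with $\sigma_j=-\frac13(f'1_{[j\eps,(j+1)\eps)})'$. Each $\sigma_j$ has total mass $0$, and total variation $O(\eps^{-1/2})$ by (\ref{fb}). Only increments in $u$ therefore enter its integral. On $[0,\eps]\times[j\eps,(j+1)\eps]$, the kernel $k_0(s-u)\zeta(s,u)$ obeys (\ref{zeta}) with an extra factor $e^{-|j|\eps}$. These factors sum to $O(\eps^{-1})$, and $R^{-1}\eps^{-1}\eps^{-1/2}=1$. So the second term is $O(\eps^{1/2})$, with oscillation $O(\eps)$. This proves (\ref{e}).

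By stationarity, $[e,\sigma]=\eps^{-1}E\int e\,d\sigma_0=O(\eps^{-1/2})$. Hence (\ref{riesz}) gives
\begin{equation}\label{Ynorm}
\|Y\|_*^2=[f+e,\sigma]=\tfrac13E(f')^2+O(\eps^{-1/2}).
\end{equation}
Testing the equation for $Y$ against $e^{-|u|}Y$ gives
$$
\frac12\int e^{-|u|}\big(|Y'|^2+|Y|^2\big)\,du\le\sum_j\int e^{-|u|}\,(\nu\cdot Y)\,d\sigma_j=O(\eps^{-1}),
$$
since $\nu\cdot Y=O(1)$ and $\osc(\nu\cdot Y)=O(\eps^{1/2})$. It follows that $Y=O(\eps^{-1/2})$ and $\osc Y=O(1)$. Consequently
$$
e_1:=g(Y)-(f-\beta)=e-|Y|^2/(2R)
$$
also satisfies (\ref{e}).

\medskip

{\bf Step 3. Upper bound.} Put
$$
\bar e(s)=\frac1\eps\int_s^{s+\eps}e_1,\qquad\bar\nu=4k_0*\nu,\qquad Z=(\eps^{3/4}-\bar e)\,\bar\nu .
$$
Then $\bar e-e_1=O(\eps)$, and $Z,Z'=O(1)$. Since $\int k=1/4$, we have $\nu\cdot\bar\nu=1+O(1/R)$. Hence
$$
g(Y+Z)=g(Y)+\nu\cdot Z-\frac{Y\cdot Z}R-\frac{|Z|^2}{2R}=f-\beta+\eps^{3/4}+O(\eps).
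$$
By (\ref{split}) and (\ref{Ynorm}), the path $\vp_1=\eta^0+Y+Z$ satisfies $E|\vp_1'|^2=R^2+\Gamma_0+O(\eps^{-3/4})$.

This path is admissible outside the set $\mathcal B=\{g(Y+Z)<0\}$. By Markov's inequality, $\mathcal B$ meets $[-2\eps,2\eps]$ with probability smaller than any power of $\eps$. Let $\vp_2$ be the stationary string of the cube $[-\frac12,\frac12]^d\subset K$, whose coordinates are one-dimensional strings. Set
$$
\chi(s)=\big(1-\mathrm{dist}(s,\mathcal B)/\eps\big)^+,\qquad\vp=(1-\chi)\vp_1+\chi\vp_2 .
$$
By convexity, $\vp$ is admissible. It agrees with $\vp_1$ near $0$ except on the rare event above. The fourth moments of $\vp_1'$, $\vp_2'$ and $\vp_1-\vp_2$ grow at most polynomially in $d$. Thus $E|\vp'|^2=E|\vp_1'|^2+o(1)$, and $\Gamma\le\Gamma_0+o(\eps^{-1})$.

\medskip

{\bf Step 4. Lower bound.} Since $g(Y_*)\ge0$ and $\lambda\ge0$, we have $R\,Eg(Y_*)\ge-[g(Y_*),\sigma]$. By (\ref{split}) and (\ref{riesz}),
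\begin{align*}
\Gamma&\ge\|Y_*\|_*^2-2(Y,Y_*)_*+2[\beta,\sigma]+R^{-1}\big[|Y_*|^2,\sigma\big]\\
&\ge-\|Y\|_*^2+2[\beta,\sigma]+\frac2{3R}E\big(f'\,Y_*\cdot Y_*'\big).
\end{align*}
As $[f-\beta,\lambda]=0$, we have $[\beta,\sigma]=\frac13E(f')^2+R\,E(f-\beta)$. With (\ref{Ynorm}), the first two terms add up to $\Gamma_0+O(\eps^{-1/2})$.

For the last term, Step 3 gives $\|Y_*\|_*^2\le\Gamma\le C/\eps$. The event $\{|f'|\le1/\eps\}$ thus contributes at most $\eps^{1/2}\|Y_*\|_*^2\le C\eps^{-1/2}$. By (\ref{fb}), its complement has probability smaller than any power of $\eps$. Since $|Y_*|\le R+|U|$, H\"older's inequality shows that the complement contributes $o(1)$. Hence $\Gamma\ge\Gamma_0-o(\eps^{-1})$. Together with Step 3 and (\ref{G0}), this proves (\ref{goal}). \qed

\section{Appendix}

In the first statement, $w$ is any continuous path with $w(0)=0$. The zero vector counts as an outer normal at every point of $K$.

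\begin{prop}\label{kkt}
An admissible $\eta\in H$ solves (\ref{min}) if and only if $\eta(u)=\int(u\wedge s)\,\mu(ds)$ for a finite $\R^d$-valued measure $\mu$ on $(0,T]$ such that $\frac{d\mu}{d|\mu|}(s)$ is an outer normal to $K$ at $(w-\eta)(s)$ for $|\mu|$-almost every $s$.

If the constraint is imposed only at the points $s_k=kT2^{-l}$, the solution $\eta^l$ is characterized in the same way by a measure $\mu^l=\sum_km_k^l\delta_{s_k}$. The measures $\mu^l$ converge weakly to $\mu$. For every $\psi\in H$ with $|\psi-w|\le r/2$,
\begin{equation}\label{mass}
\sum_k|m_k^l|\le\|\psi\|^2/(2r).
\end{equation}
\end{prop}
\begin{proof}
If $\eta$ has the stated form and $\vp$ is admissible, then $\langle\eta,\vp-\eta\rangle=\int(\vp-\eta)\cdot d\mu\ge0$. So $\eta$ is the minimizer. The same argument applies on the grid.

Conversely, $\eta^l$ is linear between grid points, so it can be written as $\sum_k(\cdot\wedge s_k)m_k^l$. Varying its value at one grid point shows that $m_k^l$ is an outer normal at $(w-\eta^l)(s_k)$. In particular $m_k^l\cdot(w-\eta^l)(s_k)\ge r|m_k^l|$, and so
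$$
\frac r2\sum_k|m_k^l|\le\sum_km_k^l\cdot(\psi-\eta^l)(s_k)=\langle\eta^l,\psi-\eta^l\rangle\le\frac14\|\psi\|^2 .
$$
This is (\ref{mass}). The $\eta^l$ are the points of least norm in a decreasing sequence of closed convex sets, whose intersection is the admissible set. Hence $\eta^l\to\eta_T$ in $H$, and uniformly. Since $0$ is interior to $K$, the $\mu^l$ vanish on a fixed neighborhood of $0$ for large $l$.

By (\ref{mass}), the $\mu^l$ have weak limit points. Each of them represents $\eta_T$, so there is only one, which we call $\mu$. For $y\in K$, the inequality $(w-\eta^l-y)\cdot\mu^l\ge0$ between measures passes to the limit. Letting $y$ run through a countable dense subset of $K$ gives the condition on normals.
\end{proof}

\begin{lemma}\label{det}
The recursion (\ref{ric}) is well defined, the matrices $A(u)$ are symmetric and nonnegative, and $J(t,z)=\prod_i\det L_i>0$.
\end{lemma}
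\begin{proof}
Let $B$ be symmetric positive definite, let $D$ be symmetric with $0\le D\le\Id$, and put $\bar D=\Id-D$ and $L=D+B\bar D$. If $Ly=0$, then $\bar Dy\cdot Dy+\bar Dy\cdot B\bar Dy=0$. Both terms are nonnegative, so $\bar Dy=0$ and then $y=0$. Thus $L$ is invertible, and $\det L>0$ by moving $D$ linearly to $\Id$. For invertible $D$ we have $DL^{-1}B=(B^{-1}+\bar DD^{-1})^{-1}$. By continuity, $DL^{-1}B$ is symmetric and nonnegative for every $D$.

Now consider the matrix with blocks $\delta_{ij}D_i+\big(B+(t_i\wedge t_j-t_1)\Id\big)\bar D_j$, where $D_i=D(z_i)$. For $B=t_1\Id=A(t_1-)$, its determinant is $J$. Its first diagonal block is $L_1$. The Schur complement of this block has the same form for $i,j\ge2$, with $B$ replaced by
$$
B-B\bar D_1L_1^{-1}B=D_1L_1^{-1}B=A(t_1).
$$
Since $A(t_1)+(t_2-t_1)\Id=A(t_2-)$, the product formula follows by induction.
\end{proof}

\begin{thebibliography}{99}
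\bibitem{B68} P. Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.
\bibitem{CHM89} M. Cranston, P. Hsu, P. March. Smoothness of the convex hull of planar Brownian motion. \emph{Ann. Probab.} 17 (1989).
\bibitem{D84} I. V. Denisov. A random walk and a Wiener process near a maximum. \emph{Theory Probab. Appl.} 28 (1984).
\bibitem{F69} H. Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{G83} P. Groeneboom. The concave majorant of Brownian motion. \emph{Ann. Probab.} 11 (1983).
\bibitem{GW01} P. Groeneboom, J. A. Wellner. Computing Chernoff's distribution. \emph{J. Comput. Graph. Statist.} 10 (2001).
\bibitem{I84} J.-P. Imhof. Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications. \emph{J. Appl. Probab.} 21 (1984).
\bibitem{J13} S. Janson. Moments of the location of the maximum of Brownian motion with parabolic drift. \emph{Electron. Commun. Probab.} 18 (2013).
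\bibitem{KL17} Z. Kabluchko, M. Lifshits. Least energy approximation for processes with stationary increments. arXiv:1506.08369.
\bibitem{LN23} M. Lifshits, S. Nikitin. Energy saving approximation of Wiener process under unilateral constraints. arXiv:2306.13305.
\bibitem{LP24} M. Lifshits, A. Podchishchailov. Asymptotic distribution of the derivative of the taut string accompanying Wiener process. arXiv:2411.04690.
\bibitem{LS15} M. Lifshits, E. Setterqvist. Energy of taut strings accompanying Wiener process. \emph{Stochastic Process. Appl.} 125 (2015). arXiv:1405.1651.
\bibitem{MT14} M. B. McCoy, J. A. Tropp. From Steiner formulas for cones to concentration of intrinsic volumes. \emph{Discrete Comput. Geom.} 51 (2014).
\bibitem{MW00} M. Meyer, M. Woodroofe. On the degrees of freedom in shape-restricted regression. \emph{Ann. Statist.} 28 (2000).
\bibitem{NP89} J. Neveu, J. Pitman. Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. \emph{S\'eminaire de Probabilit\'es} XXIII (1989).
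\bibitem{NuP91} D. Nualart, E. Pardoux. Second order stochastic differential equations with Dirichlet boundary conditions. \emph{Stochastic Process. Appl.} 39 (1991).
\bibitem{S18} E. Schertzer. Renewal structure of the Brownian taut string. \emph{Stochastic Process. Appl.} 128 (2018). arXiv:1509.07343.
\bibitem{TT12} R. J. Tibshirani, J. Taylor. Degrees of freedom in lasso problems. \emph{Ann. Statist.} 40 (2012).
\end{thebibliography}

\end{document}
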